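\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{mainthm}{Theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathbf{D}^b}
\newcommand{\HH}{{\rm HH}}
\newcommand{\HT}{{\rm HT}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Der}{{\rm Der}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}

\title[Fourier--Mukai partners of flat varieties]{Fourier--Mukai partners of flat varieties via symmetries of Hochschild cohomology}
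\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Hodge numbers are derived invariants for \'etale quotients of abelian varieties whose holonomy representation has high multiplicities. Every Fourier--Mukai partner of such a variety is again an \'etale quotient of an abelian variety. This includes rigid varieties without holomorphic one-forms or two-forms.

The proof uses an action of $\GL_2$ on the Hochschild cohomology algebra of a Ricci-flat K\"ahler variety. We identify this action by computing all derivations of a ring of exterior invariants.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Two smooth projective complex varieties $X,Y$ are \emph{Fourier--Mukai partners} if $\D(X)\simeq\D(Y)$. A conjecture attributed to Kontsevich \cite{Kon95} predicts that partners have the same Hodge numbers. Abuaf conjectures that their algebras $H^*(\OO)$ are isomorphic \cite{Abu17}.

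We study these conjectures when $X$ is \emph{flat}, that is, a finite \'etale quotient of an abelian variety. We will:
\begin{enumerate}
\item Determine the derivations of the Hochschild cohomology of $X$, under a multiplicity hypothesis.
\item Recover the Hodge numbers of a variety with trivial canonical bundle from a $\GL_2$-action on its Hochschild cohomology algebra.
\item Deduce both conjectures for $X$, and show that all its partners are flat.
\end{enumerate}
Nothing is assumed about the partner or the equivalence. We do not settle either conjecture in general, and we are unable to remove the multiplicity hypothesis.

\subsection{Why Hochschild cohomology?}

Hochschild \emph{homology} is a derived invariant, and its dimensions give the sums $\sum_{p-q=i}h^{p,q}$. Hochschild \emph{cohomology} has the advantage of being a ring. It is isomorphic to the algebra of polyvector fields
\[\HT(X)=\bigoplus_{p,q}H^q(X,\wedge^pT_X),\]
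graded by $p+q$. If the canonical bundle is trivial and $n=\dim X$, the summands have dimensions $h^{n-p,q}$.

Two things stand in the way of using this ring. \textbf{Problem A:} An equivalence preserves the total degree, but it mixes $p$ and $q$. \textbf{Problem B:} The ring is easy to understand on the abelian variety covering $X$, but we have no reason to expect that an equivalence respects this cover.

\subsection{What are flat varieties?}

A flat variety is a quotient $X=B/G$ of an abelian variety by a finite group that acts freely and contains no translations. They are also called hyperelliptic varieties when $G\neq1$. The linear parts of the elements of $G$ form a faithful representation on $V=T_0B$, the \emph{holonomy representation}.

\begin{definition}\label{def:high}
Write $V=\bigoplus\rho^{\oplus m_\rho}$, where $\rho$ ranges over the irreducible representations that occur. We say $X$ has \emph{high multiplicity} if
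\[m_\rho\geq4\,|\rho(G)|\qquad\text{for each nontrivial $\rho$ that occurs.}\]
\end{definition}

The bound only involves the image of each $\rho$. If $G$ is abelian of exponent $3$, it reads $m_\rho\geq12$, however large $G$ is. Any flat variety $B/G$ gives rise to examples $B^m/G$, for all $m\geq4|G|$.

We have $\HT(X)=\Lambda(V\oplus V)^G$. The following result solves \textbf{Problem B}: derivations of this ring lift to the cover, whether or not equivalences do.

\begin{mainthm}[Theorem \ref{thm:der}]\label{main:der}
Let $X$ be flat of high multiplicity. After replacing $X$ by its product with a large enough abelian variety, the Lie algebra of degree zero derivations of $\HT(X)$ is $\gl(V\oplus V)^G$.
\end{mainthm}

\subsection{The approach by symmetries}

To solve \textbf{Problem A}, we view the bigrading as the action of a torus and enlarge the torus to $\GL_2$.

\begin{mainthm}[Theorem \ref{thm:gl2}]\label{main:gl2}
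A Ricci-flat K\"ahler metric on a compact complex manifold $Y$ determines an action of $\GL_2$ on $\HT(Y)$ by graded algebra automorphisms. The weight spaces of the diagonal torus are the spaces $H^q(Y,\wedge^pT_Y)$.
\end{mainthm}

Each partner of $X$ thus contributes a copy of $\gl_2$ to the derivations of $\HT(X)$. Theorem \ref{main:der} lets us show that all these copies are conjugate.

\begin{mainthm}[Theorem \ref{thm:flat}]\label{main:flat}
Let $X$ be a flat variety of high multiplicity and $Y$ a Fourier--Mukai partner. Then $Y$ is flat and
\[h^{p,q}(X)=h^{p,q}(Y)\qquad\text{for all }p,q.\]
The bigraded algebras $\HT(X)$ and $\HT(Y)$ are isomorphic. In particular, $H^*(X,\OO_X)\simeq H^*(Y,\OO_Y)$ as graded algebras.
\end{mainthm}

\begin{question}
Is every partner of a flat variety flat? Does it have the same holonomy representation?
\end{question}

Our method does not answer this for flat Calabi--Yau threefolds. See Example \ref{ex:igusa}.

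\subsection{Other results on Hodge numbers}

Popa and Schnell proved that $h^{1,0}$ is a derived invariant, which settles the conjecture for threefolds \cite{PS11}. The signature is also invariant \cite{Abu26a}, and Antieau used this invariance to settle fourfolds; see the account in \cite{Kon26}. The conjecture fails in positive characteristic \cite{AB23}.

The closest precedents are the following. Huybrechts and Nieper-Wi\ss kirchen used the ring $\HT$ to show that partners of abelian and hyperk\"ahler varieties are of the same kind \cite{HNW11}. Taelman proved the conjecture for hyperk\"ahler varieties by finding the Looijenga--Lunts--Verbitsky algebra in Hochschild theory \cite{Tae23}. The strategy of conjugating two gradings inside a derived invariant Lie algebra is his. More general varieties with holomorphic two-forms are studied by Leijnse \cite{Lei26} and Abuaf \cite{Abu26b}.

Taelman's Lie algebra is built from the action of $\HH^2$. We use derivations of the whole ring, and Theorem \ref{main:flat} applies to varieties with $\HH^1=\HH^2=0$ (Example \ref{ex:rigid}).

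Theorem \ref{main:gl2} is a short consequence of a theorem of Chern \cite{Che57}. The proof of Theorem \ref{main:der} adapts Derksen's bounds for relations among invariants \cite{Der04} and the trace identities of Galois theory for rings \cite{CHR65}.

\subsection*{Conventions}

We work over $\CC$. Varieties are smooth, projective and connected, and equivalences are exact and $\CC$-linear. We write $\Lambda(U)$ for the exterior algebra. For a graded algebra $A$, the Lie algebra of derivations \emph{of degree zero} is $\Der(A)$. The product on $\HT$ follows the Koszul sign rule for the total degree.

\section{Hochschild Basics}\label{s:basics}

This section collects the published results we need about derived categories and Ricci-flat metrics.

\begin{theorem}[{\cite{Kon03,CVdB10}, \cite[\S6.1]{Huy06}}]\label{thm:kontsevich}
The Hochschild--Kostant--Rosenberg map, twisted by the square root of the Todd class, is an isomorphism of graded algebras $\HT(X)\simeq\HH^*(X)$. An equivalence $\D(X)\simeq\D(Y)$ induces an isomorphism of graded algebras $\HH^*(X)\simeq\HH^*(Y)$, compatibly with composition.
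\end{theorem}

The first isomorphism commutes with automorphisms of $X$ by construction.

If $\omega_X$ has finite order $r$, it defines an \'etale cyclic cover $\widetilde X\to X$ of degree $r$ with trivial canonical bundle, the \emph{canonical cover}.

\begin{theorem}[{\cite[Proposition 4.1]{Huy06}, \cite{BM17}}]\label{thm:cover}
Partners have the same dimension, and their canonical bundles have the same order. If this order is finite, an equivalence lifts to an equivalence $\D(\widetilde X)\simeq\D(\widetilde Y)$ that intertwines the deck transformations, for a suitable identification of the two deck groups.
\end{theorem}

\begin{theorem}[\cite{Yau78,Bea83}]\label{thm:BB}
A variety $Y$ with torsion canonical bundle admits a Ricci-flat K\"ahler metric. For any such metric, a finite \'etale cover of $Y$ splits holomorphically and isometrically as $F\times Z$. Here $F$ is an abelian variety and $Z$ is a product of simply connected varieties with holonomy ${\rm SU}(d)$, $d\geq3$, or ${\rm Sp}(r)$. The total dimension of $H^*(\OO)$ is $2$ for a factor of the first kind and $r+1$ for a factor of the second kind.
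\end{theorem}

A factor with holonomy ${\rm Sp}(r)$ has dimension $2r$, and $r+1\leq2^r$. None of the factors has holomorphic vector fields or one-forms. Therefore
\begin{equation}\label{eq:Z}
\HT^1(Z)=0,\qquad\dim H^*(Z,\OO_Z)\leq2^{(\dim Z)/2}.
\end{equation}

\begin{example}\label{ex:flatHT}
Let $X=B/G$ be flat. We have $H^0(B,T_B)=V$ and $H^1(B,\OO_B)=\overline V^*$. An invariant Hermitian metric identifies the two representations. Translations act trivially on $\HT(B)$, so
\[\HT(X)=\Lambda(V\otimes\CC^2)^G.\]
The group $\GL_2$ acts through $\CC^2$, and its diagonal torus gives the bigrading. We call this the \emph{standard action}.
\end{example}

\section{Derivations of exterior invariants}\label{s:der}

This section is purely algebraic. Let $G$ be a finite group with a faithful representation
\[U=\bigoplus_\rho\rho\otimes M_\rho.\]
We call the irreducible representations $\rho$ that occur the \emph{types}. Put $k_\rho=|\rho(G)|$ and $K=\sum_\rho k_\rho$, and write
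\[A=\Lambda(U)^G,\qquad\mathcal G=\GL(U)^G=\prod_\rho\GL(M_\rho),\qquad\mathfrak g=\bigoplus_\rho\gl(M_\rho).\]

\begin{assumption}\label{ass:mult}
We have $\dim M_\rho\geq8k_\rho$ for each type. The trivial representation occurs with multiplicity at least $10K$.
\end{assumption}

\begin{theorem}\label{thm:der}
Under Assumption \ref{ass:mult}, the natural map $\mathfrak g\to\Der(A)$ is an isomorphism.
\end{theorem}

Injectivity needs much less. The norm $\prod_{\gamma\in\rho(G)}\gamma v$ of a vector $v\neq0$ is a nonzero invariant in $\Sym^{k_\rho}\rho$. The inclusion $\Sym^k\rho\otimes\wedge^kM_\rho\subseteq\wedge^k(\rho\otimes M_\rho)$ then gives a $\mathcal G$-equivariant embedding
\begin{equation}\label{eq:norm}
\wedge^{k_\rho}M_\rho\subseteq A^{k_\rho}.
\end{equation}

\begin{lemma}\label{lem:faithful}
If $\dim M_\rho>k_\rho$ for each type, $\mathfrak g$ acts faithfully on $A$. This holds even if $U$ is not faithful.
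\end{lemma}

\begin{proof}
Use \eqref{eq:norm} and the fact that $\gl(M)$ acts faithfully on $\wedge^kM$ for $0<k<\dim M$.
\end{proof}

Assumption \ref{ass:mult} is in force for the rest of the section.

\subsection{Degree bounds}

Symmetric and exterior algebras on sums of types have one grading for each type $\rho$, which we call the \emph{$\rho$-degree}. The next lemma is a multigraded form of the bounds of Noether and Derksen \cite{Der04}.

\begin{lemma}\label{lem:bounds}
Let $W$ be a finite direct sum of types and $P=\Sym W$. Choose minimal multihomogeneous generators $f_1,\dots,f_s$ of $P^G$. They have $\rho$-degree at most $k_\rho$ for all $\rho$. Their ideal of relations is generated by elements of $\rho$-degree at most $2k_\rho$ for all $\rho$.
\end{lemma}

\begin{proof}
Let $I=(f_1,\dots,f_s)P$. By averaging, the $f_i$ are minimal generators of $I$. A vector $x\in W$ of type $\rho$ is a root of $\prod_{\gamma\in\rho(G)}(T-\gamma x)$, so $x^{k_\rho}\in I$. Symmetric powers are spanned by pure powers. Hence $P/I$ lives in $\rho$-degrees at most $k_\rho-1$, and $P$ is generated over $P^G$ in these degrees.

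The Koszul complex shows ${\rm Tor}_i^P(P/I,\CC)$ lives in $\rho$-degrees at most $k_\rho-1+i$. For $i=1$, this bounds the $f_i$. For $i=2$, it shows that their module of syzygies $N\subseteq P^s$ is generated over $P$ in $\rho$-degrees at most $k_\rho+1$. So $N$ and its summand $N^G$ are generated over $P^G$ in $\rho$-degrees at most $2k_\rho$.

Let $\mathfrak j$ be the kernel of $\CC[y_1,\dots,y_s]\to P^G$. Lifting a syzygy to polynomials $(F_i)$ and forming $\sum y_iF_i$ gives a surjection $N^G\to\mathfrak j/(y)\mathfrak j$. Nakayama's lemma completes the proof.
\end{proof}

Choose bases of the $M_\rho$. They decompose $U=\bigoplus_\alpha U_\alpha$ into irreducible summands and grade $\Lambda(U)$ by the degree in each $U_\alpha$. We call this multidegree the \emph{weight}, as it is the weight for the diagonal torus of $\mathcal G$. The \emph{support} of a weight is the set of indices where it is nonzero. For a set of indices $J$, put $\Lambda_J=\Lambda(\bigoplus_{\alpha\in J}U_\alpha)$.

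\begin{lemma}\label{lem:generators}
The algebra $A$ is generated by weight vectors of $\rho$-degree at most $k_\rho$ for all $\rho$.
\end{lemma}

\begin{proof}
It is spanned by the images of spaces $(\rho_1\otimes\cdots\otimes\rho_j)^G$ under multiplication. Such a space is the multilinear part of $\Sym(\rho_1\oplus\cdots\oplus\rho_j)^G$. By Lemma \ref{lem:bounds}, it is spanned by products of invariant tensors, each involving at most $k_\rho$ factors of each type $\rho$. Reordering the factors only introduces signs in $\Lambda(U)$.
\end{proof}

We refer to these weight vectors as the \emph{generators}.

\subsection{Invariant derivations}

\begin{lemma}\label{lem:invariant}
If $D\in\Der(A)$ commutes with $\mathcal G$, then $D\in\mathfrak g$.
\end{lemma}

\begin{proof}
We transfer $D$ to a polynomial ring. Say a list of types $\rho_1,\dots,\rho_j$ is \emph{short} if each $\rho$ occurs at most $2k_\rho$ times. Choosing distinct summands $U_\alpha$ of these types identifies $(\rho_1\otimes\cdots\otimes\rho_j)^G$ with a weight space of $A$. So $D$ acts on it. Because $D$ commutes with $\mathcal G$, this action is independent of the choice and commutes with reordering the list. It satisfies the Leibniz rule for any two lists whose concatenation is short.

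Let $W=\bigoplus\rho\otimes N_\rho$ with $\dim N_\rho=2k_\rho$, and let $P=\Sym W$. The part of $P^G$ with $\rho$-degrees $d_\rho$ is the space of coinvariants
\[\Big(\big(\textstyle\bigotimes_\rho\rho^{\otimes d_\rho}\big)^G\otimes\bigotimes_\rho N_\rho^{\otimes d_\rho}\Big)_{\prod S_{d_\rho}}.\]
In the range $d_\rho\leq2k_\rho$, we obtain an operator $D'$ on these spaces that satisfies the Leibniz rule. The generators and relations of $P^G$ lie in this range by Lemma \ref{lem:bounds}. So $D'$ extends to a derivation of $P^G$. It commutes with $\prod\GL(N_\rho)$.

Each $g\neq1$ fixes a subspace of codimension at least two in $W^*$, since $\dim N_\rho\geq2$. Thus ${\rm Spec}\,P\to{\rm Spec}\,P^G$ is \'etale away from codimension two, and $D'$ lifts uniquely to a derivation of $P$. By uniqueness, the lift commutes with $G\times\prod\GL(N_\rho)$. It therefore acts on each $\rho\otimes N_\rho$ by a scalar $c_\rho$.

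Let $c=(c_\rho)\in\mathfrak g$. Every space $(\rho_1\otimes\cdots\otimes\rho_j)^G$ for a short list occurs in $P^G$, so $D-c$ kills the corresponding weight spaces of $A$. Their $\mathcal G$-translates span the parts of $A$ with $\rho$-degrees at most $2k_\rho$, because the tensors $e_1\otimes\cdots\otimes e_d$ with independent $e_i$ span $M^{\otimes d}$ when $d\leq\dim M$. Lemma \ref{lem:generators} gives $D=c$.
\end{proof}

\subsection{Derivations of nonzero weight}

The extension $A\subseteq\Lambda(U)$ is as ramified as possible, since both rings are Artinian local. It nevertheless behaves like a Galois extension after multiplication by an element $w$ involving few variables. We will cancel $w$ by choosing it in variables that are not otherwise in use.

Let $S$ be a set of types that includes the trivial one, and let $H\subseteq G$ be the intersection of their kernels. Write $\Tr=\sum_{g\in G/H}g:\Lambda(U)^H\to A$.

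\begin{definition}
A \emph{block} for $S$ is a set $R$ of indices, consisting of one index of type $\rho$ and one of trivial type for each pair $(\rho,\gamma)$ with $\rho\in S$ and $1\neq\gamma\in\rho(G)$. All these indices are distinct.
\end{definition}

A block has fewer than $k_\rho$ indices of each nontrivial type $\rho$ and fewer than $K$ of trivial type.

\begin{lemma}\label{lem:galois}
For each block $R$, there are even elements $a_i,b_i\in\Lambda_R$ and an even element $0\neq w\in\Lambda_R$ such that
\[wx=\sum_ia_i\Tr(b_ix)\qquad\text{for all }x\in\Lambda(U)^H.\]
\end{lemma}

\begin{proof}
For each pair $(\rho,\gamma)$, choose nonzero vectors $v,t$ in its two summands, with $\gamma v\neq v$ and $t$ of trivial type. Set $u_{\rho,\gamma}=v\wedge t$. Define
\[\sum_ia_i\otimes b_i=\prod_{(\rho,\gamma)}(\gamma u_{\rho,\gamma}\otimes1-1\otimes u_{\rho,\gamma}),\qquad w=\prod_{(\rho,\gamma)}(\gamma u_{\rho,\gamma}-u_{\rho,\gamma}).\]
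The factors of $w$ are nonzero and use disjoint variables, so $w\neq0$. For $g\in G$ we have $\sum a_i\,g(b_i)=\prod(\gamma u_{\rho,\gamma}-gu_{\rho,\gamma})$. This is $w$ if $g\in H$. Otherwise one factor vanishes. Multiply by $g(x)$ and sum over $G/H$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $D\in\Der(A)$ have weight $\mu\neq0$. Let $R_1,R_2,R_3$ be disjoint blocks for $S$ that miss the support of $\mu$, and let $J$ be the complement of their union. Then $\Lambda_J^H$ has a derivation $\widetilde D$ of weight $\mu$ that agrees with $D$ on $\Lambda_J^G$.
\end{lemma}

\begin{proof}
Let $C$ be the even part of $\Lambda_{R_1\cup R_2\cup R_3}$. The entries of $\mu$ sum to zero, so one of them is negative. It follows that $D$ kills $C^G$. We can therefore define $C$-linear maps
\[\pi,\delta:C\otimes_{C^G}A\to\Lambda(U)^H;\qquad\pi(c\otimes f)=cf,\qquad\delta(c\otimes f)=c\,Df.\]
The map $\pi$ is multiplicative, and $\delta(\xi\eta)=\delta(\xi)\pi(\eta)+\pi(\xi)\delta(\eta)$.

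Write $a_{ji},b_{ji},w_j$ for the elements of Lemma \ref{lem:galois} attached to $R_j$. For any $\xi=\sum_lc_l\otimes f_l$, we have
\[w_3\xi=\sum_{i,l}a_{3i}\Tr(b_{3i}c_l)\otimes f_l=\sum_ia_{3i}\otimes\Tr(b_{3i}\pi(\xi)).\]
So $w_3$ kills the kernel of $\pi$. Multiplication by $w_3$ is injective on $\Lambda_{J\cup R_1\cup R_2}$, and we conclude:
\begin{equation}\label{eq:cancel}
\text{if $\pi(\xi)=0$ and $\delta(\xi)\in\Lambda_{J\cup R_1\cup R_2}$, then $\delta(\xi)=0$.}
\end{equation}

For $x\in\Lambda_J^H$ and $j=1,2$, put $\xi_j(x)=\sum_ia_{ji}\otimes\Tr(b_{ji}x)$. Then $\pi\xi_j(x)=w_jx$. Since $\mu$ is supported in $J$, we have $\delta\xi_j(x)\in\Lambda_{J\cup R_j}$. Applying \eqref{eq:cancel} to $w_2\xi_1(x)-w_1\xi_2(x)$ gives
\[w_2\,\delta\xi_1(x)=w_1\,\delta\xi_2(x)\qquad\text{in }\Lambda_J\otimes\Lambda_{R_1}\otimes\Lambda_{R_2}.\]
Contract with a linear functional on $\Lambda_{R_2}$ that sends $w_2$ to $1$. We find a unique element $\widetilde Dx\in\Lambda_J^H$ with $\delta\xi_j(x)=w_j\widetilde Dx$ for $j=1,2$. The operator $\widetilde D$ has weight $\mu$ by construction.

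Applying \eqref{eq:cancel} to $\xi_1(x)\xi_2(y)-w_2\xi_1(xy)$ gives
\[w_1w_2\big(\widetilde Dx\cdot y+x\cdot\widetilde Dy-\widetilde D(xy)\big)=0,\]
so $\widetilde D$ is a derivation. For $G$-invariant $x$, applying it to $\xi_1(x)-w_1\otimes x$ gives $\widetilde Dx=Dx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:der}]
The space $\Der(A)$ is a rational representation of the reductive group $\mathcal G$. It contains $\mathfrak g$ as a subrepresentation by Lemma \ref{lem:faithful}. We need to show every highest weight vector $D$ lies in $\mathfrak g$. If its weight $\mu$ is zero, $D$ is invariant and Lemma \ref{lem:invariant} applies. Suppose $\mu\neq0$.

Let $\mu_\rho$ be the sum of the entries of $\mu$ of type $\rho$, so that $\sum_\rho\mu_\rho=0$. Let $S$ consist of the trivial type and all types with $\mu_\rho\leq1$. Pick a generator $f_0$ with $Df_0\neq0$. The negative entries of $\mu$ are bounded in absolute value by the weight of $f_0$. Hence the support of $\mu$ has at most $2K$ indices in total, and at most $2k_\rho+1$ of each nontrivial type $\rho\in S$. By Assumption \ref{ass:mult}, for any generator $f$ we can find three disjoint blocks for $S$ that miss the supports of both $\mu$ and $f$.

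We claim $S$ contains every type. Choose the blocks for $f=f_0$. Lemma \ref{lem:extend} gives a nonzero derivation $\widetilde D$ of
\[\Lambda_J^H=\Lambda_{J'}\otimes\Lambda_{J''}^H,\]
where $J'\subseteq J$ consists of the indices with type in $S$ and $J''$ of the others. This algebra is generated by elements of degree at most one in the variables $J'$, and $\widetilde D$ does not kill them all. Thus $\sum_{\rho\in S}\mu_\rho\geq-1$, or equivalently $\sum_{\rho\notin S}\mu_\rho\leq1$. Each term of the last sum is at least two, which proves the claim.

Now $H=1$. For any choice of blocks missing the support of $\mu$, we get a derivation $\widetilde D$ of the whole exterior algebra $\Lambda_J$. It comes from a linear map on $\bigoplus_{\alpha\in J}U_\alpha$. Average this map over $G$ and extend it by zero to $U$. The result is an element $\epsilon_J\in\mathfrak g$ of weight $\mu$ that agrees with $D$ on $\Lambda_J^G$. Since $\mu\neq0$, it only involves the summands in the support of $\mu$.

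For two choices $J_1,J_2$, the intersection $J_1\cap J_2$ omits at most six blocks. It contains the support of $\mu$ and more than $k_\rho$ indices of each type. Lemma \ref{lem:faithful} shows $\epsilon_{J_1}=\epsilon_{J_2}$. Every generator lies in some $\Lambda_J^G$, so $D$ equals this common element of $\mathfrak g$.
\end{proof}

\begin{example}\label{ex:igusa}
Some multiplicity hypothesis is needed in Theorem \ref{thm:der}. Let $G=(\ZZ/2)^2$, let $V$ be the sum of its three nontrivial characters, and let $U=V\oplus V$. This $V$ is the holonomy representation of Igusa's flat Calabi--Yau threefold. The graded pieces of $A$ have dimensions $1,0,3,8,3,0,1$. Since $A^2\cdot A^3=0$, the Lie algebra $\Der(A)$ contains $\mathfrak{sp}(A^3)=\mathfrak{sp}_8$. But $\mathfrak g=\gl_2^{\oplus3}$.
\end{example}

\section{Symmetries of Hochschild cohomology}\label{s:gl2}

Let $Y$ be a compact complex manifold with a Ricci-flat K\"ahler metric. Fix a parallel orthogonal splitting $T_Y=T_1\oplus\cdots\oplus T_s$ into complex subbundles. The Dolbeault algebra of $\wedge^*T_Y$ is the space of smooth sections of
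\[\Lambda(T_Y\oplus\overline T_Y^*).\]
Write $p_i,q_i$ for the degrees in $T_i$ and $\overline T_i^*$. Theorem \ref{main:gl2} is the case $s=1$ of the following.

\begin{theorem}\label{thm:gl2}
The degrees $p_i,q_i$ descend to gradings of $\HT(Y)$. The group $\GL_2^s$ acts on $\HT(Y)$ by graded algebra automorphisms, and ${\rm diag}(a,b)$ in the $i$th factor acts by $a^{p_i}b^{q_i}$. The action commutes with holomorphic isometries that preserve each $T_i$.
\end{theorem}

\begin{proof}
The metric gives parallel isomorphisms $T_i\oplus\overline T_i^*\simeq T_i\otimes\CC^2$. So $\GL_2^s$ acts on the bundle $\Lambda(T_Y\oplus\overline T_Y^*)$ by parallel graded algebra automorphisms. We claim it commutes with the Dolbeault Laplacian $\Delta$.

The claim is local. The canonical bundle is flat, so locally it has a parallel holomorphic volume form. Contraction with this form gives parallel isomorphisms $\wedge^pT_Y\simeq\Omega_Y^{n-p}$, where $n=\dim Y$. They are holomorphic and isometric up to constants. They therefore identify our bundle with the bundle of complex differential forms, and $\Delta$ with half the Hodge Laplacian. By Chern's theorem, every parallel endomorphism of the bundle of forms commutes with the Hodge Laplacian \cite{Che57,SW19}. Indeed, that operator is the sum of $\nabla^*\nabla$ and a curvature term built from the action of the holonomy algebra. This proves the claim.

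The group now preserves the kernel and image of $\Delta$, so it commutes with the harmonic projection. The space $\HT(Y)$ is the kernel of $\Delta$, and its product is the wedge product followed by harmonic projection. All the assertions follow.
\end{proof}

\begin{remark}
The action does not commute with $\overline\partial$. If the canonical bundle is trivial, the two root vectors of the diagonal $\gl_2$ correspond, up to nonzero constants in each bidegree, to the Lefschetz operator on $H^*(Y,\CC)$ and its adjoint. Both are derivations for the product of polyvector fields, although neither is a derivation for the cup product in general.
\end{remark}

\section{Application to flat varieties}\label{s:flat}

\begin{theorem}\label{thm:flat}
If $X$ is flat of high multiplicity and $\D(X)\simeq\D(Y)$, then $Y$ is flat, $X$ and $Y$ have the same Hodge numbers, and $\HT(X)\simeq\HT(Y)$ as bigraded algebras.
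\end{theorem}

We first work in a special case and reduce to it afterwards.

\subsection{Trivial canonical bundle}

\begin{assumption}\label{ass:trivial}
The flat variety $X=B/G$ has trivial canonical bundle, and $U=V\oplus V$ satisfies Assumption \ref{ass:mult}. The variety $Y$ is a partner of $X$, with a chosen Ricci-flat K\"ahler metric.
\end{assumption}

Both varieties have dimension $n=\dim V$ and trivial canonical bundle. We have $\dim M_\rho=2m_\rho$. Theorem \ref{thm:kontsevich} and Example \ref{ex:flatHT} identify $\HT(Y)$ with $A=\Lambda(U)^G$ as a graded algebra. By Theorem \ref{thm:der}, the $\GL_2$-action defined by $Y$ comes from a homomorphism
\[\epsilon:\gl_2\to\gl(U)^G.\]
The identity matrix acts on $A$ by the degree, so $\epsilon$ sends it to the identity of $U$. Let $h\in\fsl_2$ be the element acting on $H^q(Y,\wedge^pT_Y)$ by $q-p$.

\begin{lemma}\label{lem:standard}
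Under $\epsilon$, the space $U$ is a sum of copies of the standard representation $\CC^2$.
\end{lemma}

\begin{proof}
Fix a type $\rho$ and abbreviate $k=k_\rho$, $m=m_\rho$. Let $\lambda_1\geq\cdots\geq\lambda_{2m}$ be the eigenvalues of $h$ on $M_\rho$. They are symmetric about zero, so the sum of the positive ones is $\sigma_\rho=\lambda_1+\cdots+\lambda_m$.

The eigenvalues of $h$ on $A^k$ are at most $k$. From \eqref{eq:norm} we get $\lambda_1+\cdots+\lambda_k\leq k$, and so $\lambda_k\leq1$. As $m>k$, this shows $\sigma_\rho\leq m$, with equality only if $\lambda_1=\cdots=\lambda_m=1$.

The largest eigenvalue of $h$ on $\Lambda(U)$ is $\sum_\rho\sigma_\rho\dim\rho\leq n$. The eigenvalue $n$ occurs on $H^n(Y,\OO_Y)\neq0$. Hence equality holds for every $\rho$, and all eigenvalues of $h$ on $U$ are $\pm1$.
\end{proof}

\begin{lemma}\label{lem:Yflat}
The variety $Y$ is flat.
\end{lemma}

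\begin{proof}
Take a cover $F\times Z\to Y$ as in Theorem \ref{thm:BB}, and suppose $d=\dim Z>0$. The bundle $T_F$ is the part of the tangent bundle fixed by the restricted holonomy group. So the splitting $T_F\oplus T_Z$ descends to $Y$. Theorems \ref{thm:gl2} and \ref{thm:der} give two commuting actions of $\gl_2$ on the $G$-module $U$, with sum $\epsilon$. Write $h_F,h_Z$ for the two copies of $h$ and $e_F,e_Z$ for the two identity matrices. On
\[A\subseteq\HT(F)\otimes\HT(Z),\]
the operators $e_F,e_Z$ are the degrees in the two factors. Joint eigenvalues on $A$ satisfy $h_F\leq e_F$ and $h_Z\leq e_Z$.

We first determine $e_Z$ on $U$. By Lemma \ref{lem:standard}, each irreducible $\fsl_2\oplus\fsl_2$-summand of $U$ is standard for one factor and trivial for the other. This gives a $G$-stable splitting $U=U_F\oplus U_Z$. Let $U^+=U_F^+\oplus U_Z^+$ be the $1$-eigenspace of $h$. Each type $\rho$ has multiplicity $m_\rho$ in $U^+$.

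On $\Lambda(U^+)^G$, the operator $h_F+h_Z$ equals the degree $e_F+e_Z$. The inequalities above force $e_Z=h_Z$ there. Lemma \ref{lem:faithful} shows $e_Z=h_Z$ on $U^+$. Since $e_Z$ commutes with both copies of $\fsl_2$, it is the projection of $U$ onto $U_Z$. Its eigenvalue on $A^{2n}=\wedge^{2n}U$ is $2d$, so $\dim U_Z^+=d$. Elements of $\Lambda(U_Z^+)^G$ have $e_F=0$ and $h_Z=e_Z$, which means that
\begin{equation}\label{eq:forms}
\Lambda(U_Z^+)^G\subseteq H^*(Z,\OO_Z).
\end{equation}

Let $\rho$ occur in $U_Z^+$ with multiplicity $l_\rho=l>0$, and put $k=k_\rho$. If $\rho$ had multiplicity at least $k-1$ in $U_F$, then \eqref{eq:norm} would give a nonzero element of $A$ with $e_Z=1$. This is impossible because $\HT^1(Z)=0$. Thus $2(m_\rho-l)<k-1$, and in particular $l>3k$.

The algebra $\Lambda(\rho^{\oplus(k-1)})$ contains $\rho^{\otimes j}$ for $0\leq j<k$. By the Burnside--Brauer theorem, every irreducible representation of $\rho(G)$ occurs in one of these powers \cite{Bra64}. So each irreducible summand of $\Lambda(\rho^{\oplus(l-k+1)})$ contributes an invariant to $\Lambda(\rho^{\oplus l})$. These summands have dimension at most $k$, and therefore
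\[\dim\Lambda(\rho^{\oplus l})^G\ \geq\ \frac1k\,2^{(l-k+1)\dim\rho}\ \geq\ \frac{2^{k/2+1}}{k}\,2^{(l\dim\rho)/2}\ >\ 2^{(l\dim\rho)/2}.\]
Multiplying over the types in $U_Z^+$ gives $\dim\Lambda(U_Z^+)^G>2^{d/2}$. This contradicts \eqref{eq:Z} and \eqref{eq:forms}. Hence $Z$ is a point.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
For an abelian variety $B_0$, the products $X\times B_0$ and $Y\times B_0$ are partners, and it suffices to prove the theorem for them. Indeed, $Y$ is flat if $Y\times B_0$ is, and the Hodge polynomial of $B_0$ can be cancelled. For a flat variety, Example \ref{ex:flatHT} gives $\HT\simeq\Lambda(\HT^1)\otimes\HT/(\HT^1)$. The first factor is determined by $h^{0,1}$, and the second is unchanged by a product with $B_0$. We may thus assume the trivial representation has as large a multiplicity in $V$ as we like.

Write $X=B/G$ and let $G_0$ be the kernel of $\det V$. The canonical cover is $\widetilde X=B/G_0$. An irreducible $G_0$-summand $\tau$ of $\rho$ has multiplicity at least $m_\rho$ in $V$, and $|\tau(G_0)|\leq|\rho(G)|$. So Assumption \ref{ass:mult} holds for $G_0$. By Theorem \ref{thm:cover}, the canonical covers $\widetilde X,\widetilde Y$ satisfy Assumption \ref{ass:trivial}. We use a metric pulled back from $Y$. Lemma \ref{lem:Yflat} shows $\widetilde Y$ is flat, and so is $Y$.

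Let $\Gamma=G/G_0$ be the common deck group. The identification
\[\HT(\widetilde Y)\simeq\HT(\widetilde X)=\Lambda(U)^{G_0}\]
is $\Gamma$-equivariant, and the $\GL_2$-action defined by $\widetilde Y$ commutes with $\Gamma$. Its lift $\epsilon:\gl_2\to\gl(U)^{G_0}$ is unique, so it commutes with all of $G$.

Lemma \ref{lem:standard} now gives $(U,\epsilon)\simeq V'\otimes\CC^2$ for a representation $V'$ of $G$. Since $V'\oplus V'\simeq V\oplus V$, we have $V'\simeq V$. Thus an element of $\GL(U)^G$ conjugates $\epsilon$ to the standard action. It induces a $\Gamma$-equivariant isomorphism of \emph{bigraded} algebras
\begin{equation}\label{eq:bigraded}
\HT(\widetilde Y)\simeq\HT(\widetilde X).
\end{equation}
Taking $\Gamma$-invariants gives $\HT(Y)\simeq\HT(X)$.

Finally, the line $H^0(\widetilde Y,\omega_{\widetilde Y})$ is dual to $H^n(\widetilde Y,\OO)$, where $n=\dim Y$. Contraction with a volume form gives
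\[H^q(Y,\Omega_Y^p)\simeq{\rm Hom}_\Gamma\big(H^n(\widetilde Y,\OO),\,H^q(\widetilde Y,\wedge^{n-p}T_{\widetilde Y})\big).\]
The same formula holds for $X$, and \eqref{eq:bigraded} matches the right-hand sides.
\end{proof}

Our last example has no first-order deformations, even noncommutative ones.

\begin{example}\label{ex:rigid}
Let $G=(\ZZ/3)^2$. Choose nontrivial characters $\chi_1,\dots,\chi_4$ whose kernels $K_1,\dots,K_4$ are the four subgroups of order three. Let $E$ be the elliptic curve with an automorphism $\zeta$ of order three. The fixed points of $\zeta$ form a subgroup of order three.

For each $i$, split $G=K_i\times\ZZ/3$. Let the second factor act on a copy $E_i$ of $E$ through $\chi_i$, and let $K_i$ act faithfully by translations by fixed points of $\zeta$. Each $g\neq1$ lies in some $K_i$, so $G$ acts freely on the product. The quotient
\[X_m=(E_1\times E_2\times E_3\times E_4)^m/G\]
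is flat of dimension $4m$.

None of the characters $\chi_i$ or $\chi_i\chi_j$ is trivial. Thus $\HH^1(X_m)=\HH^2(X_m)=0$, and in particular $h^{1,0}=h^{2,0}=0$. On the other hand, $h^{3,0}\geq4\binom m3$. For $m\geq12$, every Fourier--Mukai partner $Y$ of $X_m$ is flat, with
\[\sum_{p,q}h^{p,q}(Y)x^py^q=\frac19\sum_{g\in G}\prod_{i=1}^4\big(1+\chi_i(g)^{-1}x\big)^m\big(1+\chi_i(g)y\big)^m.\]
\end{example}

\end{document}
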